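# The Expressive Power of Pure Stream Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a pure stream specification the flow of elements does not depend on their values, and this makes productivity decidable. We study which streams such specifications define over finite data. Although all their rates are rational, we show that they define the Fibonacci word, and every characteristic Sturmian word of algebraic slope. This follows from a general theorem: a stream is definable whenever small representatives for an equivalence of Myhill–Nerode type can be computed in NC. In the other direction, we bound the index of this equivalence for every definable stream. It follows that the Chacon word, which is morphic and has linear subword complexity, has no pure specification. The subword complexity of a definable stream is at most quasi-polynomial, and no fixed exponent suffices in this bound.

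## 1 Introduction

A format for stream definitions should have a productivity test, and it should be able to define many streams. Endrullis, Grabmayer and Hendriks [7], extending [9], settled the first point for two formats. For *flat* specifications they gave the best test that ignores the values of data. For *pure* specifications, in which all rules for a symbol consume and produce elements in the same way, their test decides productivity. We take up the second point. Which streams are lost by insisting on purity?

Consider the fixed points of the morphisms $0\mapsto01,\ 1\mapsto0$ and $0\mapsto0010,\ 1\mapsto1$, the *Fibonacci word* and the *Chacon word*:

$$
\begin{aligned}
&\mathsf F\to0:\mathsf F' &&\mathsf F'\to1:\mathsf h(\mathsf F') &&\mathsf h(0:\sigma)\to0:1:\mathsf h(\sigma) &&\mathsf h(1:\sigma)\to0:\mathsf h(\sigma)\\
&\mathsf C\to0:\mathsf C' &&\mathsf C'\to0:1:0:\mathsf g(\mathsf C') &&\mathsf g(0:\sigma)\to0:0:1:0:\mathsf g(\sigma) &&\mathsf g(1:\sigma)\to1:\mathsf g(\sigma).
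\end{aligned}
$$

Both specifications are flat and pass the test of [7], and neither is pure. One might expect that no pure specification over finite data defines the Fibonacci word, since its letter frequencies are irrational while pure functions work at rational rates. This objection does not apply to the Chacon word. We show that it is the Fibonacci word that has a pure specification, and the Chacon word that has none.

Both facts come from one invariant. For a stream $x$, write $n\sim_Qn'$ if $x(an+b)=x(an'+b)$ for all $a\mid Q$ and $0\le b<a$. Call $x$ *purely definable* if it has a productive pure specification over finite data. Our results are these.

1. If a small element of the $\sim_Q$-class of $n$ can be computed in NC, then $x$ is purely definable (Thm. 6.1).
2. If $x$ is purely definable, then for some product $M$ of $d$ distinct primes the relation $\sim_{M^R}$ has $2^{O(R^d)}$ classes (Thm. 6.2).
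3. Every characteristic Sturmian word of algebraic slope is purely definable, and so is the one of slope $\pi-3$ (Thm. 7.1).
4. The Chacon word is not purely definable (Thm. 7.3).
5. Every purely definable stream has $2^{(\log L)^{O(1)}}$ factors of length $L$, and arbitrarily large exponents are needed (Thm. 6.2, Prop. 7.4).

The first result takes most of the work. A pure specification stores a bounded number of bits per position, whereas a Sturmian word calls for unbounded precision. However, position $n$ can read the positions $\lfloor n/p\rfloor$ for $d$ fixed primes $p$, so its ancestors form a $d$-dimensional lattice. We lay out Boolean circuits in this lattice. One circuit, of size polynomial in $R$, can serve a whole box of side $R$. For large $d$ the circuit fills only a small part of the box, and circuits of all sizes fit together with bounded overlap. Diophantine estimates let the specification itself work out where they go.

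**Related work.** Grabmayer, Endrullis, Hendriks, Klop and Moss [11] list expressivity among the basic questions about stream formats. They show that specifications built from prefixing and the $k$-ary zip define exactly the $k$-automatic sequences. Letter frequencies of these sequences are rational when they exist [5]. Zips of mixed arities give a class that is incomparable with the morphic words [8]. These formats are small fragments of the pure one. Examples of polynomial subword complexity of high degree appear in [3, 8, 14]. Periodically iterated morphisms, whose rates may depend on the data, reach exponential complexity [10].

Pure specifications over finite data are essentially synchronous dataflow networks [13] with finite-state nodes. We know of no earlier construction of a Sturmian word by such a network. The index of $\sim_Q$ is a version, for several bases at once, of automaticity [19]. Ideas borrowed for the proofs are credited where they are used.

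**Overview.** Sec. 2 gives the definitions. Sec. 3 analyses the dependencies in a pure specification. Sec. 4 shows how a specification can compute slowly varying control information, which Sec. 5 uses to run circuits. The general theorems are assembled in Sec. 6 and applied in Sec. 7. Sec. 8 lists open questions. One number-theoretic lemma is proved in the appendix.

## 2 Stream Specifications

We recall the formats of [7]. A *stream specification* is a finite orthogonal constructor rewrite system with data sorts, stream sorts and exhaustive pattern matching. Streams are built with the constructor ‘:’. The data rules terminate and do not mention streams. A defined stream symbol is a *function* if it has stream arguments and a *constant* otherwise. One constant is the *root*. The specification is *productive* if the root rewrites in the limit to an infinite stream of data values.

A specification is *flat* if every rule for a function has the form

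$$
f(\vec u_1:\sigma_1,\dots,\vec u_k:\sigma_k,\vec d)\to\vec w:t,\qquad
t=\sigma_j\ \text{ or }\ t=g(\vec v_1:\sigma_{\pi(1)},\dots,\vec v_l:\sigma_{\pi(l)},\vec d'). \tag{1}
$$

Here the vectors are lists of data terms, and $g$ is a function or a constant. The elements $\vec v_j$ are said to be *supplied*. Rules for constants are unrestricted. A flat specification is *pure* if the rules for each stream symbol become identical when all data terms are replaced by one placeholder.

**Definition 2.1.** A stream is *purely definable* if it is defined by a productive pure specification with finitely many data values.

Finiteness is essential to the question. Without it, the data rules could compute $x(n)$ directly from a numeral for $n$.

**Definition 2.2.** For a stream $x$ and $Q\ge1$, let $n\sim_Qn'$ if $x(an+b)=x(an'+b)$ for all $a\mid Q$ and $0\le b<a$. Let $I_x(Q)$ be the number of classes of $\sim_Q$.

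**Lemma 2.3.** *If $n\sim_Qn'$, $aQ'\mid Q$ and $0\le b<a$, then $an+b\sim_{Q'}an'+b$.*

*Proof.* For $a'\mid Q'$ and $0\le b'<a'$ we have $aa'\mid Q$ and $a'b+b'<aa'$. ∎

Numbers are written in binary, $\lg$ is the binary logarithm, and NC means logspace-uniform NC. We use freely that integer arithmetic, iterated products, sorting and longest paths in acyclic graphs are in NC.

**Definition 2.4.** A stream $x$ over a finite alphabet is *concise* if there are functions $\mathrm{red}$ and $\mathrm{hint}$ and a constant $c$ such that:

1. $\mathrm{red}(n,Q)\sim_Qn$, and $\mathrm{red}(n,Q)$ has $O((\lg2Q)^c)$ bits;
2. $\mathrm{hint}(Q)$ is computable in polynomial time;
3. $\mathrm{red}(n,Q)$ is computable in NC from $n$, $Q$ and $\mathrm{hint}(Q)$.

We shall build specifications from recurrences.

**Definition 2.5.** A stream is *multiscale* if it is a letter-to-letter image of a stream $y$ over a finite alphabet that satisfies

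$$
y(n)=F\bigl(n\bmod W,\ y(n-1),\ y(\lfloor\lambda_1n\rfloor),\dots,y(\lfloor\lambda_rn\rfloor)\bigr)\qquad(n\ge n_0) \tag{2}
$$

for some function $F$, integers $W,n_0\ge1$ and rationals $0<\lambda_i<1$.

Multiscale streams are closed under pairing and under changing finitely many letters. We may also give $F$ an extra argument $u(n)$ with $u$ multiscale, by pairing $y$ with the stream that underlies $u$.

**Lemma 2.6.** *Multiscale streams are purely definable. Purely definable streams are closed under pointwise operations and under $x\mapsto(x(an+b))_n$ for $a\ge1$, $b\ge0$.*

*Proof.* We use the following functions, where $\lambda=a/b$ and the data function $F$ is given by a table:

$$
\begin{aligned}
\mathsf{tl}(x:\sigma)&\to\sigma\\
\mathsf f(x_0:\sigma_0,\dots,x_r:\sigma_r)&\to F(x_0,\dots,x_r):\mathsf f(\sigma_0,\dots,\sigma_r)\\
\mathsf s_\lambda(x_0:\dots:x_{a-1}:\sigma)&\to x_{\lfloor0\lambda\rfloor}:\dots:x_{\lfloor(b-1)\lambda\rfloor}:\mathsf s_\lambda(\sigma).
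\end{aligned}
$$

Element $n$ of $\mathsf s_\lambda(\sigma)$ is element $\lfloor\lambda n\rfloor$ of $\sigma$. This gives the closure properties.

In (2) we may store $n\bmod W$ in $y(n)$ and drop the first argument of $F$. Increase $n_0$ until $b\lfloor n/a\rfloor>n$ for all $n\ge n_0$ and every $\lambda_i=a/b$. Add the rule

$$
\mathsf Y\to y(0):\dots:y(n_0-1):\mathsf f\bigl(\mathsf{tl}^{n_0-1}(\mathsf Y),\ \mathsf{tl}^{n_0}(\mathsf s_{\lambda_1}(\mathsf Y)),\dots,\mathsf{tl}^{n_0}(\mathsf s_{\lambda_r}(\mathsf Y))\bigr).
$$

If $\mathsf Y$ produces the first $n\ge n_0$ letters of $y$, then each $\mathsf s_{\lambda_i}(\mathsf Y)$ produces more than $n$ letters, so $\mathsf Y$ produces $y(n)$. Each stream symbol has one rule, so the specification is pure. ∎

## 3 Data-Oblivious Dependencies

In a pure specification, the positions on which an element depends are affine functions of its own position. We make this precise and then count the resulting patterns.

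**Lemma 3.1.** *Let $x$ be purely definable. There are integers $b,i_0\ge1$ and finitely many streams over a finite alphabet, called lines and including $x$, with the following properties.*

1. *For each line $y$ and each residue class modulo $b$ there is an identity*
$$y(i)=F\bigl(y_1(\lambda_1i+\kappa_1),\dots,y_m(\lambda_mi+\kappa_m)\bigr),$$
*valid for all $i\ge i_0$ in the class. The $y_l$ are lines, the slopes $\lambda_l>0$ and offsets $\kappa_l$ are rational, the positions $\lambda_li+\kappa_l$ are natural numbers, and $y(i-1)$ is among the arguments.*
2. *The relation "$(y,i)$ uses $(y_l,\lambda_li+\kappa_l)$" is well-founded.*

*Proof.* Instantiate the rules for constants with all data values and evaluate their data terms. Finitely many closed stream terms occur in these instances. Sharing them gives a finite dataflow network, whose least solution [12] assigns to each term the word it produces. A term headed by a function performs a sequence of *steps* of the form (1). The *record* of a step consists of its symbol, its data arguments and the elements it matches.

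The lines are the infinite sequences among the produced words and the sequences of records. In a fair evaluation of the network, each entry is created after the preceding entry of its line and after the entries from which it is computed. This will give (2).

Consider an infinite produced word. If the term is a constant, is headed by ‘:’, or performs only finitely many steps, then the word is eventually a shift of another produced word. Otherwise the sequence of symbols in the steps is eventually periodic, because by purity each symbol determines the next. On suitable residue classes, output $i$ is then a function of the record of a step whose number is affine in $i$.

Now consider an infinite sequence of records. The data arguments of step $i$ are determined by record $i-1$. Take an element that step $i$ matches at depth $h$ of argument $j$. Unless step $i-1$ supplied it, it stood before that step at depth $h-|\vec v_j|+|\vec u_{\pi(j)}|$ of argument $\pi(j)$. Trace it backwards in this way. Within the periodic part of the run, the trace depends only on $h$, $j$ and the residue of $i$. There are two cases for large $i$.

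- The trace ends at a supplying step a fixed distance before $i$. The element is then a function of that step's record.
- The trace passes through the whole periodic part. Its argument positions are eventually periodic, and the depth changes by a fixed nonnegative amount per period. On finer residue classes, the depth at the start of the periodic part is therefore affine in $i$. If it is constant, the element is a constant, which we absorb into $F$. Otherwise the element is an output of an argument term, at a position affine in $i$ with positive slope.

Take a common modulus $b$, and add $y(i-1)$ as an argument where necessary. ∎

Form a finite graph on the lines, with an edge $y\to y_l$ of slope $\lambda_l$ for each argument in Lemma 3.1.

**Lemma 3.2.** *The product of the slopes along any cycle is at most $1$.*

*Proof.* Every entry from $i_0$ on uses its predecessor. So for an edge $y\to y'$ of slope $\lambda$ and large $i$, the entry $(y,i)$ depends on all $(y',i')$ with $i_0\le i'\le\lambda i-O(1)$. Along a cycle with product greater than $1$, an entry would depend on itself. ∎

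**Lemma 3.3.** *Let $M$ be a product of $d\ge1$ distinct primes, including all primes that occur in $b$ or in a slope. Then $I_x(M^R)=2^{O(R^d)}$.*

*Proof.* Let $\mathcal P$ be the least set of pairs that contains $(x,a)$ for all $a\mid M^R$ and is closed under this rule: if $(y,\mu)\in\mathcal P$, $\mu\ge1$, and $y\to y'$ has slope $\lambda$, then $(y',\lambda\mu)\in\mathcal P$.

The numbers $\mu$ are bounded below by a positive constant. Each is a divisor of $M^R$ times the product of the slopes along a path. Decompose the path into a simple path and simple cycles. Cycles with product $1$ do not affect $\mu$. By Lemma 3.2 the other cycles have products bounded away from $1$ from below, so there are $O(R)$ of them. Hence every prime exponent of $\mu$ is $O(R)$ in absolute value, and $|\mathcal P|=O(R^d)$.

Let $C\ge1$ bound the absolute values of the offsets. The *window* of $(y,\mu)$ at $n$ consists of the positions of $y$ in $[\mu n-C,\ \mu(n+1)+C]$. Its *border* consists of the positions within distance $C$ of $\mu n$ or $\mu(n+1)$. For $n$ above a constant independent of $R$, all windows lie beyond $i_0$.

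Choose $T=M^{O(R)}$ such that $\mu T\in b\mathbb Z$ for all $(y,\mu)\in\mathcal P$. The *signature* of $n$ consists of $n\bmod T$ and the letters in all the borders. There are $2^{O(R^d)}$ signatures. Suppose $n$ and $n'$ have the same signature. We claim that

$$y(i)=y\bigl(i+\mu(n'-n)\bigr)$$

for all $(y,\mu)\in\mathcal P$ and all $i$ in the window at $n$.

We use well-founded induction on $(y,i)$. On the border the claim holds by assumption. Off the border we have $\mu\ge1$ and $\mu n\le i\le\mu(n+1)$. The two positions are congruent modulo $b$, so the same identity applies to both. An argument $(y',\lambda i+\kappa)$ lies in the window of $(y',\lambda\mu)$, and the corresponding argument of the other position is shifted by $\lambda\mu(n'-n)$. The induction hypothesis applies to it.

For the pairs $(x,a)$, the claim says that $n\sim_{M^R}n'$. ∎

## 4 Computing at Smooth Positions

Let $S$ be a finite set of primes. A positive integer is *smooth* if all its prime factors are in $S$. For $n\ge1$, let $s(n)$ be the largest smooth number at most $n$.

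If $P\le n$ is smooth, then $s(\lfloor n/P\rfloor)$ depends only on $s(n)$. Indeed, for smooth $m$ the conditions $mP\le n$ and $mP\le s(n)$ are equivalent.

### 4.1 Control Streams

Call a function from $\mathbb N$ to a finite set *shallow* if, on $\ell$-bit inputs, it is computed by logspace-uniform circuits of bounded fan-in, polynomial size and depth $O(\ell^{1/4})$.

**Lemma 4.1.** *If $u$ is shallow, then $n\mapsto u(s(n))$ is multiscale, with any value at $0$.*

*Proof.* Write a smooth number as $n=\prod_{p\in S}p^{e_p}$, and put $t=1+\sum e_p$. Fix a possible value $a$ of $u$.

*Step 1: an alternating counter machine decides $u(n)=a$ from the $e_p$ in time $O(t)$.* The binary expansion of $n$ is NC-computable from the unary $e_p$. So we have to evaluate a uniform circuit of size $t^{O(1)}$ and depth $O(t^{1/4})$.

An alternating Turing machine that is given the $e_p$ in binary does this by walking from the output gate to an input, as in [18]. It guesses the type and predecessors of each gate. A side branch checks the guess by repeatedly halving the logspace computation that describes the circuit. This takes space $O(\log t)$ and time $t^{1/4}(\log t)^{O(1)}$.

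By repeated multiplication by $2$ and $16$, a counter machine finds the least power of two $\rho$ with $\rho^4>t$ in $O(t)$ steps. In another $O(t)$ steps it finds the base-$\rho$ digits of the $e_p$. A fixed number of counters with values below $\rho$ can now hold the Turing tape, and one Turing step costs $O(\rho)$ counter steps. The total time is at most $ct$ for some integer $c$.

*Step 2: the machine runs inside a recurrence.* We code counters by prime exponents, as in [4], and use one further prime to make each step decrease the position. Assign distinct primes $\pi_i\notin S$ to the counters. Choose a prime $f\notin S$ with $f>\prod\pi_i$, and then $L$ with $2^L>f^{c+2}$.

Represent a counter value $v$ by the exponent $\lfloor v/L\rfloor$ of its prime, keeping $v\bmod L$ in the finite control. The next $L$ machine steps can be simulated from the control and from knowing which exponents are zero. They change each exponent by at most $1$. We also divide by $f$, and reject if that is impossible. Acceptance at position $n$ is then a Boolean function, determined by a residue of $n$, of acceptance at finitely many positions $\lambda n$ with $\lambda<1$.

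A preparatory control state loads the input. While some $p^L$ with $p\in S$ divides the position, it replaces that factor by $\pi f^{c+1}$, where $\pi$ is the prime of the counter for $e_p$. This also multiplies the position by a constant below $1$. It then reads the remainders $e_p\bmod L$ from a residue of the position and starts the machine. The exponent of $f$ is now $(c+1)\sum\lfloor e_p/L\rfloor$, which exceeds $ct/L+1$ for large $t$.

The vector of acceptance values of all control states therefore satisfies a recurrence (2). Treating every value $a$ in this way gives a multiscale stream that equals $u(n)$ at all large smooth $n$.

*Step 3.* Smoothness is multiscale, since $n>1$ is smooth exactly when $n/p$ is a smooth integer for some $p\in S$. At smooth positions we take the value from Step 2, and elsewhere we copy the value at $n-1$. ∎

### 4.2 Lattice Coordinates

Control streams are constant between consecutive smooth numbers, so we need those numbers to be close together. Tijdeman [20] proved the following bound with some positive exponent for each set of at least two primes. We need an arbitrary exponent, but are free to choose $S$. The proof is in Appendix A.

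**Lemma 4.2.** *For every $K$ there is a finite set $S$ such that $\log m-\log s(m)=O((\log m)^{-K})$.*

Let $p_1,\dots,p_d$ be the first $d$ primes, and put $P(z)=\prod p_i^{z_i}$ for $z\in\mathbb N^d$. We now give each integer a coordinate vector, such that multiplication by $P(z)$ adds approximately $z$. Distances are taken in the maximum norm.

**Lemma 4.3.** *There are a finite set $S\supseteq\{p_1,\dots,p_d\}$ and maps $c_j:\mathbb N_{\ge1}\to(\mathbb Q/4^j\mathbb Z)^d$ such that, for all large $j$:*

1. *$c_j(m)=c_j(s(m))$, and $c_j(m)$ is computable in NC from $j$ and $m$ when $\lg m\ge2^j$;*
2. *if $z\in\{0,\dots,4^{j+3}\}^d$, $m'=\lfloor m/P(z)\rfloor$ and $\lg m'\ge2^j$, then $c_j(m)$ is within $1/4$ of $c_j(m')+z$.*

*Proof.* By Baker's theorem [2, Thm. 3.1] there is a constant $\kappa_0$ with $|\sum h_l\log p_l|\ge(2|h|)^{-\kappa_0}$ for all nonzero $h\in\mathbb Z^d$.

This gives a quantitative form of Kronecker's theorem. On $(\mathbb R/\mathbb Z)^d$, take a smooth bump function $\varphi$ of integral $1$, supported within $\varepsilon$ of a given point. Its Fourier coefficients satisfy $\sum_h|\hat\varphi(h)|\,|h|^{\kappa_0}\le\varepsilon^{-O(1)}$. So the mean of $\varphi(\tau\log p_1,\dots,\tau\log p_d)$ over $0\le\tau\le T$ differs from $1$ by at most $\varepsilon^{-O(1)}/T$. Hence some $\tau\le\varepsilon^{-O(1)}$ comes within $\varepsilon$ of the point.

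Apply this to $4^{-j}$ times the $i$-th unit vector, with $\varepsilon=64^{-j}/4$. Multiply the resulting $\tau$ by $4^j$ and round it. For an integer $\kappa$ independent of $j$, we obtain a multiple $\tau_{j,i}$ of $2^{-\kappa j}$ in $[0,2^{\kappa j}]$ such that

$$\tau_{j,i}\log p_l\ \text{ is within }16^{-j}\text{ of }\delta_{il}\text{ modulo }4^j\qquad(1\le l\le d).$$

Some candidate has at most half this error. So we can test all $2^{O(j)}$ candidates in parallel with $O(j)$ bits of precision, and let $\tau_{j,i}$ be the first whose error is certified to be at most $16^{-j}$.

Take $S$ from Lemma 4.2 with $K=\kappa+1$, and add the $p_i$ to it. Let the $i$-th entry of $c_j(m)$ be $\tau_{j,i}\log s(m)$, computed to within $1/16$ by a fixed procedure. We find $s(m)$ by trying all exponent vectors in parallel. This proves (1).

In (2), rounding contributes an error of at most $1/8$. Replacing $s(m),s(m')$ by $m,m'$, and $m'$ by $m/P(z)$, contributes $O(2^{\kappa j}2^{-Kj})$. The errors in $\tau_{j,i}\log p_l$ contribute at most $d\,4^{j+3}16^{-j}$. The last two terms tend to zero. ∎

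## 5 Translation into Recurrences

Fix a concise stream $x$. We shall compute representatives for $\sim_Q$ along a hierarchy of levels, with larger $Q$ at higher levels. A top level holds the position itself. Every lower level derives its representative from the level above by Lemma 2.3, and shortens it with $\mathrm{red}$. At the lowest level the representative has bounded size and determines the letter of $x$.

### 5.1 The Circuits

Choose an integer $c\ge1$ such that $O((\lg2Q)^c)$ bounds both the length of $\mathrm{red}(n,Q)$ and the size of uniform circuits for $\mathrm{hint}(Q)$. Put $B=4^{4c}$. For an integer $\nu$ to be fixed shortly, put

$$d=2\nu+2,\qquad M=p_1\cdots p_d,\qquad Q_k=M^{4^{k+1}}.$$

Constants in $O$-notation may depend on $x$ and $d$. We take $k_0$ sufficiently large, and then $j_0>k_0$ sufficiently large.

A *rank* is a pair $(j,k)$ with $j\ge j_0$ and $k_0\le k\le j$. We call $j$ its *epoch* and $k$ its *level*. If $k=j$, its *width* is $B^{j+1}$. Otherwise its width is a fixed multiple of $4^{ck}$ that bounds the length of $\mathrm{red}(\cdot,Q_k)$.

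A *type* $\theta$ consists of:

- a rank $(j,k)$;
- a *parent rank* $(j',k')$, which is $(j,k+1)$ if $k<j$, and is $(j,j)$ or $(j-1,j-1)$ if $k=j$;
- a vector $v\in\{4^{k+1},\dots,2\cdot4^{k+1}\}^d$.

Note that $P(v)Q_k\mid Q_{k+1}$.

Each type has a circuit $\Gamma_\theta$. Its inputs are a number $r'$ of the parent's width, and the digits $\lfloor m/p_i^l\rfloor\bmod p_i$ of a number $m$, for $1\le i\le d$ and $0\le l<v_i$. It computes $b=m\bmod P(v)$ by Chinese remaindering. Its output, truncated to the width of $(j,k)$, is

$$
P(v)r'+b\quad\text{if }k=j,\qquad\qquad\mathrm{red}\bigl(P(v)r'+b,\ Q_k\bigr)\quad\text{if }k<j. \tag{3}
$$

The hint and the arithmetic constants are wired in. The inverses modulo prime powers are obtained by Newton iteration, so $\Gamma_\theta$ can be written down in NC once the hint is known.

All strings involved have $O(B^k)$ bits. So $\Gamma_\theta$ has depth $k^{O(1)}$ and size $O(2^{c'k})$, with fan-in and fan-out at most $2$. The exponent $c'$ does not depend on $d$, because changing $d$ changes these lengths only by constant factors. We now fix $\nu>c'$. For $k\ge k_0$ the circuit has at most $2^{\nu k}$ gates and depth below $2^k-1$. Let $S$ and $c_j$ be as in Lemma 4.3.

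### 5.2 Layout in the Lattice

Split the $d$ coordinates into two *halves* of $\nu+1$ coordinates each. The first coordinate of each half is its *tag*. Let $e_i$ be the unit vectors.

Give the gates of $\Gamma_\theta$, including its input gates, distinct *names* in $\{0,\dots,2^k-1\}^\nu$, with the $i$-th output receiving the $i$-th name. We may assume that outputs feed no gates. Outputs get height $2^k-1$, and the height of any other gate is its depth. Put

$$\zeta(g)=2^k\,\mathrm{height}(g)\,(1,\dots,1)+\mathrm{name}(g)\in\{0,\dots,4^k-1\}^\nu.$$

This map is injective, and every coordinate increases along the wires. Place $g$ at

$$v+(0,\zeta(g),0,\zeta(g)).$$

The $i$-th output then lies at $v+t_{k,i}$, where $t_{k,i}$ depends only on $k$ and $i$.

The input gates are fed from *sources*. The source of bit $i$ of $r'$ is a *parent source*, placed at $t_{k',i}$. The sources of the bits of $\lfloor m/p_i^l\rfloor\bmod p_i$ are *digit sources*, placed at $v-le_i$. All sources are coordinatewise at most $v$.

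Each wire is routed as an increasing lattice path with two legs. The first leg brings one half to its target value, and the second leg brings the other half there. A wire from a digit source $v-le_i$ starts with the half that does not contain coordinate $i$. All other wires start with the first half. Within a leg, coordinates are adjusted in their natural order.

The *nodes* of $\theta$ are its sources, its gates, and one node for each wire and each lattice point on it. A wire node copies the preceding node.

**Lemma 5.1.** *All nodes lie in $[0,3\cdot4^{k+1}]^d$, and each point carries $O(1)$ nodes. If a node lies at $z$, then $z_i\in\{0,v_i\}$ for one of the two tags $i$.*

*Proof.* The first claim is clear. Along a first leg one half agrees with the start of the wire, and along a second leg one half agrees with its end. The value of a half identifies at most one gate and one parent source. It also identifies $O(1)$ digit sources among those whose first leg keeps that half fixed. Fan-in and fan-out are bounded, so $O(1)$ wires pass through any point.

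Gates have the tags of $v$, and parent sources have tags $0$. This proves the last claim except on first legs from digit sources. On such a leg, the half being adjusted has the tag of $v$ at both ends, and hence throughout. ∎

### 5.3 Stations and Modules

Let $Z_k=4^k(\mathbb Z+\tfrac12)$. These sets of integers are pairwise disjoint. They will keep the levels apart, as similar sets do in Robinson's tilings [17]. Put $C=\lceil9\lg M\rceil$.

**Definition 5.2.** A *station* is a triple $(j,k,m)$ in which $(j,k)$ is a rank,

$$B^j-C4^k\le\lg m<B^{j+1},$$

and either $k=k_0$ or $c_j(m)$ is within $1$ of $Z_k^d$. The finitely many stations with $j=k=j_0$ and $\lg m<B^{j_0}$ are *initial*.

A *module* is a pair $(\theta,m')$ such that $(j',k',m')$ is a station, and either $k=k_0$ or $c_j(m')+v$ is within $2$ of $Z_k^d$. It *serves* the stations $(j,k,m)$ with $\lfloor m/P(v)\rfloor=m'$. A node of the module at the point $z$ *occupies* all positions $n$ with $\lfloor n/P(z)\rfloor=m'$.

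Since $j_0$ is large, for a module of epoch $j$ both $m'$ and all occupied positions have binary logarithms between $B^{j-2}$ and $B^{j+2}$. In particular, Lemma 4.3 applies to them for both $c_j$ and $c_{j'}$.

**Lemma 5.3.** *Every station that is not initial is served by a module.*

*Proof.* Let $(j,k,m)$ be the station. If $k=j$, take the parent rank $(j,j)$ when $\lg m\ge B^j$, and $(j-1,j-1)$ otherwise. The set $Z_{k'}$ has period at most $4^{k+1}$, so we can choose $v$ with $c_{j'}(m)-v$ within $1/2$ of $Z_{k'}^d$.

Put $m'=\lfloor m/P(v)\rfloor$. Then $\lg m-C4^k\le\lg m'<\lg m$, which in each of the three cases puts $m'$ in the range required for rank $(j',k')$. By Lemma 4.3, $c_{j'}(m')$ is within $3/4$ of $Z_{k'}^d$. If $k>k_0$, the same lemma puts $c_j(m')+v$ within $5/4$ of $Z_k^d$. ∎

**Lemma 5.4.** *The number of nodes, over all modules, that occupy a position $n$ is bounded independently of $n$.*

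*Proof.* Only $O(1)$ epochs $j$ are possible. Fix $j$, and consider a node at $z$ of a module $(\theta,m')$ that occupies $n$.

Suppose $k_0<k<j$, so that the parent rank is $(j,k+1)$. By Lemma 4.3, $c_j(n)$ is within $1/4$ of $c_j(m')+z$. By Lemma 5.1, some tag coordinate of $c_j(n)$ is therefore within $9/4$ of $Z_k\cup Z_{k+1}$. At most five integers modulo $4^j$ are that close to a given coordinate, and each lies in at most one of $Z_1,\dots,Z_j$. So only $O(1)$ levels $k$ are possible.

Now fix $k$ and the parent rank as well. The point $c_{j'}(n)-z$ is within $5/4$ of $Z_{k'}^d$, and $z$ lies in a box of side $O(4^{k'})$. This leaves $O(1)$ choices of $z$, each of which determines $m'$. The definition of a module then leaves $O(1)$ choices of $v$. By Lemma 5.1, each choice gives $O(1)$ nodes. ∎

### 5.4 The Recurrence

We assign a number $r(j,k,m)$ to each station, by induction on $m$. For an initial station it is $m$. For any other station, let its *provider* be the module $(\theta,m')$ of lexicographically least type that serves it. Then $r(j,k,m)$ is the output of $\Gamma_\theta$ on $r(j',k',m')$ and the digits of $m$.

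**Lemma 5.5.** *For every station, $r(j,k,m)\sim_{Q_k}m$. If $k=j$, then $r(j,k,m)=m$.*

*Proof.* We use induction, with $m=P(v)m'+b$. If $k=j$, the parent holds $m'$, so (3) gives $m$, which fits the width. If $k<j$, the parent holds some $r'\sim_{Q_{k+1}}m'$. Since $P(v)Q_k\mid Q_{k+1}$, Lemma 2.3 gives $P(v)r'+b\sim_{Q_k}m$, and $\mathrm{red}$ preserves this class. ∎

For large $m$, the triple $(\lfloor\log_B\lg m\rfloor,k_0,m)$ is a station. Write $r(m)$ for its number, which has a bounded number of bits.

**Lemma 5.6.** *For each $i$ there is a multiscale stream $u_i$ such that, for large $n$, the letter $u_i(n)$ is bit $i$ of $r(\lfloor n/P(t_{k_0,i})\rfloor)$.*

*Proof.* We give each node of a module $(\theta,m')$ a value at each position $n$ that it occupies.

- A parent source holds its bit of $r(j',k',m')$.
- A digit source for $p_i$ holds its bit of $n\bmod p_i$.
- A wire node whose predecessor lies one step back in direction $i$ copies the value of that predecessor at $\lfloor n/p_i\rfloor$.
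- The first node of a wire, or a gate, reads its predecessors at $n$ itself.

These rules refer only to occupied positions, because $\lfloor\lfloor n/a\rfloor/b\rfloor=\lfloor n/ab\rfloor$. By the same identity, any path traced back from a node at $z$ and position $n$ to a node at $z'$ ends at position $\lfloor n/P(z-z')\rfloor$.

Consider output $i$ of the provider of a station $(j,k,m)$, at a position $n$ with $\lfloor n/P(t_{k,i})\rfloor=m$. It reads the digit source at $v-le_h$ at position $\lfloor m/p_h^l\rfloor$, and so receives the correct digits of $m$. Its value is therefore bit $i$ of $r(j,k,m)$.

These positions $n$ are exactly the ones occupied by the $i$-th parent source of any module whose parent station is $(j,k,m)$. So that source may copy its value from the provider's output at the same position. This creates no cycle within a position, since wires from parent sources have positive length. Modules with an initial parent station occupy only finitely many positions.

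List the nodes that occupy $n$ in a fixed lexicographic order, and let $y(n)$ be the list of their values. The *plan* of $n$ gives, for each entry, its operation and the indices of its arguments in the lists for $n$ and the $\lfloor n/p_i\rfloor$. It also marks, for each $i$, the entry that holds bit $i$ of $r(\lfloor n/P(t_{k_0,i})\rfloor)$. By Lemma 5.4, both $y$ and the plan take finitely many values. For large $n$ we have

$$y(n)=F\bigl(\mathrm{plan}(n),\ n\bmod M,\ y(\lfloor n/p_1\rfloor),\dots,y(\lfloor n/p_d\rfloor)\bigr)$$

with a fixed function $F$. It remains to show that the plan is multiscale.

The conditions in Definition 5.2 depend on $m$ only through $s(m)$, since the ends of the ranges are powers of $2$. The plan of $n$ is determined by these conditions at numbers $\lfloor n/P(z)\rfloor$ with $z\in\mathbb N^d$. By the remark that opens Sec. 4, $\mathrm{plan}(n)=\mathrm{plan}(s(n))$ for large $n$.

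The plan is also shallow. The relevant epochs satisfy $B^j=\Theta(\lg n)$, so their hints can be computed in depth $O(4^{cj})=O((\lg n)^{1/4})$. There are $2^{O(j)}=(\lg n)^{O(1)}$ relevant types and nodes. Given the hints, an NC computation constructs all the layouts, tests each node for occupancy, selects the providers and sorts the lists. Lemma 4.1 completes the proof. ∎

## 6 The Scope of the Pure Format

We can now state the two general results.

**Theorem 6.1.** *Every concise stream is purely definable.*

*Proof.* For large $m$, bit $i$ of $r(m)$ is $u_i(P(t_{k_0,i})\,m)$. By Lemmas 5.6 and 2.6, the finite-valued stream $r$ is purely definable, up to finitely many letters. Lemma 5.5 gives $r(m)\sim_{Q_{k_0}}m$, and hence $x(m)=x(r(m))$. So a tail of $x$ is a pointwise image of a tail of $r$. We prefix the remaining letters in the rule for the root. ∎

**Theorem 6.2.** *Let $x$ be purely definable. For some product $M$ of $d\ge1$ distinct primes, $I_x(M^R)=2^{O(R^d)}$. Moreover, $x$ has $2^{O((\log L)^d)}$ factors of length $L$.*

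*Proof.* The first claim is Lemma 3.3. Let $R$ be least with $a=M^R\ge L$. A factor of length $L$ lies within two consecutive blocks of the form $x(an)\cdots x(an+a-1)$. So there are at most $a\,I_x(a)^2$ such factors. ∎

## 7 Examples

### 7.1 Sturmian Words

For irrational $\alpha\in(0,1)$, let $x_\alpha(n)=\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$. The tail of $x_\alpha$ is the *characteristic Sturmian word* of slope $\alpha$. For $\alpha=(3-\sqrt5)/2$ it is the Fibonacci word.

**Theorem 7.1.** *Suppose that $|\alpha-p/q|\ge(2q)^{-\kappa}$ for some $\kappa$ and all fractions $p/q$. Suppose also that $\alpha$ can be approximated to within $2^{-\ell}$ in NC, given $\ell$ in unary. Then $x_\alpha$ and the characteristic Sturmian word of slope $\alpha$ are purely definable.*

The hypotheses hold for every algebraic irrational in $(0,1)$, by Liouville's inequality and Newton iteration. They hold for $\pi-3$ by Mahler's irrationality measure [15] and Machin's formula.

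*Proof.* We show that $x_\alpha$ is concise. By the hypotheses, $\lfloor m\alpha\rfloor$ is NC-computable from the integer $m$. Also, the denominator of each convergent of $\alpha$ is polynomially bounded in the preceding one.

Given $Q$, let $p_1/q_1$ be the first convergent with $q_1\ge4Q$, and let $p/q$ be the first with $q\ge12Qq_1$. The hint consists of these fractions and the inverses $\bar p_1$ of $p_1$ modulo $q_1$ and $\bar p$ of $p$ modulo $q$. It is computable in polynomial time, and $q\le(2Q)^{O(1)}$.

Put $y=n\alpha$. For $a\mid Q$ and $0\le b<a$ we have

$$x_\alpha(an+b)=\lfloor ay+(b+1)\alpha\rfloor-\lfloor ay+b\alpha\rfloor.$$

As functions of a real variable $y$, these expressions have period $1$ and are right-continuous. They jump only at points of

$$G=\{\gamma:\ Q\gamma+b\alpha\in\mathbb Z\text{ for some integer }0\le b\le Q\}.$$

Let $r=\lfloor qy\rfloor$, $n_-=(r-1)\bar p\bmod q$ and $n_+=(r+2)\bar p\bmod q$. Since $|\alpha-p/q|<q^{-2}$, there are reals $y_\pm\equiv n_\pm\alpha\pmod1$ with

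$$\frac{r-2}q<y_-<y<y_+<\frac{r+3}q.$$

Suppose $\gamma\in G\cap(y_-,y_+]$, say $Q\gamma+b\alpha=h\in\mathbb Z$ with $0\le b\le Q$. Then

$$|q_1Qy+bp_1-hq_1|\le q_1Q|y-\gamma|+b\,|p_1-q_1\alpha|<\tfrac14+\tfrac14.$$

So $b$ must equal $b_0=-\bar p_1N\bmod q_1$, where $N$ is the integer nearest to $q_1Qy$.

The solutions of $Q\gamma+b_0\alpha\in\mathbb Z$ are $1/Q$ apart, so at most one lies in $(y_-,y_+]$. If $\lfloor Qy_-+b_0\alpha\rfloor=\lfloor Qy+b_0\alpha\rfloor$, then $(y_-,y]$ misses $G$, and we put $\mathrm{red}(n,Q)=n_-$. Otherwise $(y,y_+]$ misses $G$, and we put $\mathrm{red}(n,Q)=n_+$.

In both cases $\mathrm{red}(n,Q)\sim_Qn$ and $\mathrm{red}(n,Q)<q$. The computation uses a fixed number of arithmetic operations and floors of multiples of $\alpha$, so it is in NC. Now apply Thm. 6.1 and Lemma 2.6. ∎

### 7.2 The Chacon Word

The Chacon word $x$ is the limit of the words $B_0=0$ and $B_{k+1}=B_kB_k1B_k$. It is uniformly recurrent and not eventually periodic. In particular it has more than $a$ factors of each length $a$.

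The next lemma expresses the disjointness of the powers of Chacon's system, a phenomenon known in dynamics (see [1, 6]). We give a direct proof of the form we need.

**Lemma 7.2.** *Let $A$ be a finite set of positive integers, and let $w_a$ be a factor of $x$ for each $a\in A$. There is an $n$ such that each $w_a$ occurs at position $an$.*

*Proof.* Let $E(m)$ be the number of digits $1$ in the ternary expansion of $m$, so that $E(m)\equiv m\pmod2$. We have $|B_i|=(3^{i+1}-1)/2$. Counting from $0$, the zero with number $m=\sum m_i3^i$ stands at position

$$\sum_i\bigl(m_i|B_i|+[m_i=2]\bigr)=\frac{3m-E(m)}2.$$

If $3^k\mid m$, a copy of the prefix $B_k$ starts there.

Let $V$ be the set of vectors $g(m)=(E(am)/2)_{a\in A}$ with $m$ even. It is closed under addition, because $g(m+3^km')=g(m)+g(m')$ for large $k$. We claim:

(∗) If $g\in V$ and each $w_a$ occurs at $an+g_a$, then for some $n'$ each $w_a$ occurs at $an'$.

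Indeed, let $g=g(m)$ and $n'=n+3^{k+1}m/2$ with $k$ large. Position $an'$ lies $an+g_a$ places after the start of the copy of $B_k$ at zero number $3^kam$.

*Case 1: no element of $A$ is divisible by $3$.* We show that $V$ generates the group $\mathbb Z^A$. Let $a_0\in A$ with $a_0>1$. Choose an even $m$ with $a_0m\equiv1\pmod3$. Choose $k$ and an even $m'$ such that $\xi=m'/3^k$ lies in $[1/a_0,\,1/(a_0-1))$. Entry $a$ of $g(3^km+m')-g(m)-g(m')$ is

$$\tfrac12\bigl(E(am+\lfloor a\xi\rfloor)-E(am)-E(\lfloor a\xi\rfloor)\bigr).$$

This is $0$ for $a<a_0$, and $-1$ for $a=a_0$. If $1\in A$, the vector $g(4)$ has entry $1$ at $a=1$. These vectors form a triangular basis of $\mathbb Z^A$.

It follows that $V$ contains a translate of every finite subset of $\mathbb Z^A$: write its elements as differences $g_i-g'_i$ of elements of $V$, and translate by $\sum g'_i$. Take a translate of a large box. By uniform recurrence it contains a vector $g$ such that each $w_a$ occurs at $g_a$. Apply (∗) with $n=0$.

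*Case 2: $A$ is arbitrary.* We have $E(3m)=E(m)$. Applying the preceding argument to the elements of $A$ with their factors $3$ removed, we find $g\in V$ with no entry divisible by $3$. For a large multiple $n_0$ of $3$, the numbers $an_0+g_a$ are distinct and not divisible by $3$. By Case 1 there is an $n$ such that each $w_a$ occurs at $(an_0+g_a)n=a(n_0n)+ng_a$. Since $ng\in V$, (∗) applies. ∎

**Theorem 7.3.** *The Chacon word is not purely definable.*

*Proof.* Let $M$ be any product of $d\ge1$ distinct primes. By Lemma 7.2,

$$I_x(M^R)\ge\prod_{a\mid M^R}a=M^{R(R+1)^d/2}.$$

This exceeds the bound of Thm. 6.2 for large $R$. ∎

### 7.3 Streams of High Subword Complexity

**Proposition 7.4.** *For every $d\ge1$ there is a purely definable binary stream with $2^{\Omega((\log L)^d)}$ factors of length $L$.*

*Proof.* Let $S$ consist of $2$ and $d$ odd primes $q_1,\dots,q_d$. Let $\langle\cdots\rangle$ be an injective polynomial coding of $d$-tuples. If these primes have exponents $e_0,\dots,e_d$ in $n$, let $u(n)$ be bit number $\langle e_1,\dots,e_d\rangle$ of $e_0$. This function is shallow.

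Put $y(0)=y(1)=0$. For $n>1$, let $y(n)=y(n/p)$ for the least $p\in S$ dividing $n$, and $y(n)=u(s(n-1))$ if there is no such $p$. By Lemma 4.1, $y$ is multiscale.

Let $q=q_1\cdots q_d$ and $N=2^{e_0}q^{R+1}$ with $e_0\ge1$. For $a\mid q^R$, the number $N/a+1$ has no prime factor in $S$. Hence $y(N+a)=y(N/a+1)=u(N/a)$. These are $(R+1)^d$ different bits of $e_0$, and they can be chosen freely. So $y$ has at least $2^{(R+1)^d}$ factors of length $q^R$. ∎

## 8 Conclusion and Further Work

The pure format defines every concise stream, including Sturmian words with algebraic or transcendental letter frequencies. Yet it misses a morphic word whose flat specification has four rules. Thus the dependence of rates on data can be removed from the specification of the Fibonacci word, and cannot be removed from any specification of the Chacon word over finite data. What separates the two words is how much information their blocks at the positions $an$ share.

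Our necessary and sufficient conditions concern the same equivalence, but we do not have an exact characterization. In particular, we do not know whether the Tribonacci word, the Kolakoski word or $\lfloor n^2\sqrt2\rfloor\bmod2$ is purely definable. The specifications given by Thm. 6.1 are also very large and use many primes. It would be interesting to know whether rates built from $2$ and $3$ alone suffice for the Fibonacci word.

## References

1. J. Auslander, N. Markley. Graphic flows and multiple disjointness. *Trans. Amer. Math. Soc.* 292, 1985.
2. A. Baker. *Transcendental Number Theory*. Cambridge University Press, 1975.
3. J. Cassaigne, J. Karhumäki. Toeplitz words, generalized periodicity and periodically iterated morphisms. *European J. Combin.* 18, 1997.
4. J. H. Conway. Fractran: a simple universal programming language for arithmetic. In *Open Problems in Communication and Computation*, Springer, 1987.
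5. A. Cobham. Uniform tag sequences. *Math. Systems Theory* 6, 1972.
6. A. del Junco, M. Rahe, L. Swanson. Chacon's automorphism has minimal self-joinings. *J. Analyse Math.* 37, 1980.
7. J. Endrullis, C. Grabmayer, D. Hendriks. Data-oblivious stream productivity. *LPAR 2008*. arXiv:0806.2680.
8. J. Endrullis, C. Grabmayer, D. Hendriks. Mix-automatic sequences. *LATA 2013*.
9. J. Endrullis, C. Grabmayer, D. Hendriks, A. Isihara, J. W. Klop. Productivity of stream definitions. *FCT 2007*; *Theoret. Comput. Sci.* 411, 2010.
10. J. Endrullis, D. Hendriks. On periodically iterated morphisms. arXiv:1207.2336.
11. C. Grabmayer, J. Endrullis, D. Hendriks, J. W. Klop, L. S. Moss. Automatic sequences and zip-specifications. *LICS 2012*. arXiv:1201.3251.
12. G. Kahn. The semantics of a simple language for parallel programming. *IFIP Congress*, 1974.
13. E. A. Lee, D. G. Messerschmitt. Synchronous data flow. *Proc. IEEE* 75, 1987.
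14. A. Lepistö. On the power of periodic iteration of morphisms. *ICALP 1993*.
15. K. Mahler. On the approximation of π. *Indag. Math.* 15, 1953.
16. G. Rhin, P. Toffin. Approximants de Padé simultanés de logarithmes. *J. Number Theory* 24, 1986.
17. R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. *Invent. Math.* 12, 1971.
18. W. L. Ruzzo. On uniform circuit complexity. *J. Comput. System Sci.* 22, 1981.
19. J. Shallit, Y. Breitbart. Automaticity I: properties of a measure of descriptional complexity. *J. Comput. System Sci.* 53, 1996.
20. R. Tijdeman. On the maximal distance between integers composed of small primes. *Compositio Math.* 28, 1974.

## Appendix A Gaps between Smooth Numbers (Lemma 4.2)

We first prove a bound for logarithms of rationals close to $1$. Bounds of this kind, and their proof by simultaneous Padé approximation, are classical (see [16]).

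**Lemma A.1.** *For every $D\ge1$ there is an integer $N$ such that the numbers $\gamma_i=\log\frac{N+i}{N+i-1}$, for $1\le i\le D$, satisfy $|h\cdot\gamma|=\Omega(|h|^{-D-2})$ for nonzero $h\in\mathbb Z^D$.*

*Proof.* Let $N\ge D$ and $n\ge1$. Below, $C$ is a sufficiently large constant that depends only on $D$. For $0\le r<D$ and $1\le i\le D$, put

$$A_r(u)=u^r\prod_{l=0}^D(u-l)^n,\qquad J_{r,i}=\int_{i-1}^i\frac{A_r(u)}{(N+u)^{n+1}}\,du.$$

The entries of the matrix $N^{n+1}J$ are at most $2^{O(n)}$ in absolute value, uniformly in $N$. Its determinant is an integral over $\prod_i[i-1,i]$ of a Vandermonde determinant times a product of weights, and the integrand has constant sign. Restricting to the middle thirds of the intervals bounds its absolute value below by $2^{-O(n)}$. By Cramer's rule, for each nonzero $h\in\mathbb Z^D$ there is an $r$ such that $\varepsilon=\sum_ih_iJ_{r,i}$ satisfies

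$$C^{-n}N^{-n-1}\le|\varepsilon|\le|h|\,C^nN^{-n-1}.$$

Integrating by parts $n$ times gives

$$J_{r,i}=\int_{i-1}^i\frac{A_r^{(n)}(u)/n!}{N+u}\,du.$$

The numerator is an integer polynomial of degree below $D(n+1)$. Its value $a$ at $-N$ satisfies $|a|\le C^nN^{D(n+1)}$. Dividing the numerator by $N+u$ shows that

$$\varepsilon-a\,(h\cdot\gamma)\in\Delta^{-1}\mathbb Z,\qquad\Delta=\mathrm{lcm}(1,\dots,D(n+1))\le C^n.$$

Fix $N\ge C^{2D+6}$, and let $n\ge1$ be least with $2|h|C^{2n}\le N^{n+1}$. Then $|\varepsilon|\le1/(2\Delta)$, so $|a\,(h\cdot\gamma)|\ge|\varepsilon|$. Hence

$$|h\cdot\gamma|\ge N^{-D-1}(C^2N^{D+1})^{-n}\ge N^{-D-1}(N/C^2)^{-(D+2)n}.$$

By the minimality of $n$, $(N/C^2)^n=O(|h|)$. ∎

*Proof of Lemma 4.2.* We may assume that $K$ is a positive integer. Put $D=5K+2$ and take $N$ from Lemma A.1. Let $S$ consist of the primes dividing $U=N(N+1)\cdots(N+D)$, which include $2$. Given a large $m$, put $H=(\log m)^{1/5}$.

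Consider the convex body

$$\{h\in\mathbb R^D:\ |h_i|\le1\text{ for }i<D,\quad|h\cdot\gamma|\le H^{-D-3}\}.$$

It is uniformly bounded and has volume $\Theta(H^{-D-3})$. Let $\lambda_1\le\dots\le\lambda_D$ be its successive minima. Lemma A.1 gives $\lambda_1^{-D-2}=O(\lambda_1H^{-D-3})$, so $\lambda_1=\Omega(H)$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_D=O(H^{D+3})$. Hence $\lambda_D=O(H^4)$.

Every real point therefore differs from an integer point by an element of the body dilated by $O(H^4)$. So for each real $\xi$ in a fixed bounded interval there is an $h\in\mathbb Z^D$ with $|h|=O(H^4)$ and $|\xi-h\cdot\gamma|=O(H^{1-D})$. By lowering the target slightly, we may also require $h\cdot\gamma\le\xi$.

Choose an integer $g=O(H^4)$ that is at least $2|h|$ for all these $h$. Then $\log U^g=o(\log m)$, so $m=2^tU^ge^\xi$ for some $t\in\mathbb N$ and $0\le\xi<\log2$. For the corresponding $h$, the number $2^tU^ge^{h\cdot\gamma}$ is a smooth integer and is at most $m$. Its logarithm is within $O(H^{1-D})=O((\log m)^{-K})$ of $\log m$. ∎
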